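\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title[Exponential decay in anisotropic thermoelasticity]{Exponential decay for the equations of anisotropic thermoelasticity in generic bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

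\begin{document}

\begin{abstract}
We consider the classical system of linear thermoelasticity in a bounded domain of $\R^2$ or $\R^3$, with Dirichlet conditions and with heat conduction as the only source of dissipation. For isotropic materials the energy is known never to decay uniformly if the domain is convex. We show that this behaviour is exceptional. First, we identify in the Fourier space the elastic waves that heat conduction does not damp, and we use an energy method to prove that a lack of decay at high frequencies produces an invariant measure carried by these waves. Then we show that a generic boundary admits no such measure and no undamped vibration. As a result, for almost every material the energy decays exponentially for an open and dense set of smooth domains. In the plane, and for isotropic thermal stress, this holds for every elasticity tensor that is not isotropic.
\end{abstract}

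\maketitle

\section{Introduction, derivation of the model and well-posedness}

When an elastic body vibrates, compression and expansion create differences of temperature, and heat conduction turns these differences into a loss of mechanical energy. A basic question in thermoelasticity is how fast this mechanism alone brings the body to rest.

We recall the model, referring to \cite{JR} for details. Let $u$ be the displacement and $\theta$ the deviation of the temperature from its reference value. In suitable units, the small motions of a homogeneous body obey
\begin{itemize}
\item the balance of momentum and of entropy: $u_{tt}=\dv\mathbb T$ and $s_t=-\dv q$;
\item the constitutive relations $\mathbb T=\C\nabla u-\theta\Gamma$ and $s=\theta+\Gamma:\nabla u$;
\item Fourier's law $q=-K\nabla\theta$.
\end{itemize}
The conductivity $K$ is a symmetric positive definite matrix, and the thermal stress matrix $\Gamma$ is symmetric and invertible. The elasticity tensor satisfies $\C_{ijkl}=\C_{klij}=\C_{jikl}$, and the acoustic matrix
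\[
A(\xi)_{ik}=\sum_{j,l}\C_{ijkl}\xi_j\xi_l
\]
is positive definite for $\xi\neq0$. We call such a pair $(\C,\Gamma)$ a \emph{material}. Writing $\A u=-\dv(\C\nabla u)$ and $\D u=\Gamma:\nabla u$, we obtain
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
u_{tt}+\A u+\Gamma\nabla\theta=0&\text{in }\Omega,\ t>0,\\[2pt]
\theta_t-\dv(K\nabla\theta)+\D u_t=0&\text{in }\Omega,\ t>0,\\[2pt]
u=0,\quad\theta=0&\text{on }\partial\Omega,\ t>0.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^d$, $d=2,3$, is a bounded domain with $C^\infty$ boundary and outer unit normal $n$.

Problem \eqref{system} is well posed \cite{Daf,JR}. For $U=(u,w,\theta)$, $w=u_t$, it reads $U_t=\LL U$ in $\HH=H^1_0\times L^2\times L^2$, with
\[
\|U\|_\HH^2=\int_\Omega\big(\C\nabla u:\nabla\bar u+|w|^2+|\theta|^2\big)\,dx .
\]
The operator $\LL$ has domain $(H^2\cap H^1_0)\times H^1_0\times(H^2\cap H^1_0)$ and compact resolvent. It generates a contraction semigroup, and
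\begin{equation}\label{dissipation}
\re\langle\LL U,U\rangle_\HH=-\int_\Omega K\nabla\theta\cdot\nabla\bar\theta\,dx .
\end{equation}

The study of the asymptotic behaviour goes back to Dafermos \cite{Daf}, who allowed anisotropic materials. He proved that all solutions tend to zero if and only if
\begin{equation}\label{Daf}
\text{no Dirichlet eigenfunction $u$ of $\A$ satisfies $\D u=0$ in $\Omega$.}
\end{equation}
His argument gives no rate. In one dimension the decay is exponential \cite{Kim,LZh}.

In several dimensions the rate has been studied for isotropic materials, where heat conduction does not act on shear waves, and the results are mostly negative. Henry, Perissinitto and Lopes \cite{HPL} showed that there is no uniform decay for periodic boundary conditions. Lebeau and Zuazua \cite{LZ} and Koch \cite{Koch} proved the same for \eqref{system} in every convex domain. The paper \cite{LZ} also contains a sufficient condition for uniform decay in the plane, together with a non-convex example, and Burq and Lebeau \cite{BL} analysed the role of polarization in three dimensions. Exponential decay does hold for radially symmetric motions \cite{JMR}, also with second sound \cite{Irm}. Recent work on nonlinear isotropic models includes \cite{BCF,XZ}.

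Anisotropic materials have been studied in the whole space by Reissig and Wirth \cite{RW} and by Wirth \cite{Wirth}. They showed that the decay rates, which are polynomial there, depend on the directions in which some elastic wave is not coupled to the temperature. In bounded domains, we know of no decay rate for general anisotropic materials unless a further damping is added. The goal of this paper is to settle this question for generic materials and generic shapes.

Our main result is Theorem \ref{main} below. For all materials outside a closed set of measure zero, every $K$, and an open and dense set of domains $\Omega$, there are $C,c>0$ such that
\begin{equation}\label{decay}
\|e^{t\LL}U_0\|_\HH\le Ce^{-ct}\|U_0\|_\HH,\qquad t\ge0,\quad U_0\in\HH .
\end{equation}
The topology is the $C^\infty$ one: $\Omega_k\to\Omega$ means that $\Omega_k=\Psi_k(\Omega)$, where the $\Psi_k$ are diffeomorphisms of $\R^d$ tending to the identity with all their derivatives. In particular, \eqref{decay} holds in many convex domains, and the obstruction found in \cite{LZ,Koch} disappears under arbitrarily small changes of the material and of the shape.

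Some of our steps have parallels in the work of Pellicer and Said-Houari \cite{PS} on the Moore--Gibson--Thompson equation. There, the energy identity is completed with cross terms that carry the dissipation to the remaining components, as in \cite{IHK}. The high frequencies are described through the eigenvalues in the Fourier space, and the bounded frequencies through the absence of imaginary eigenvalues. Each polarization of \eqref{system} leads to the characteristic equation of \cite{PS}, and it falls in the conservative case of that equation only on a thin set $\Sigma$ of wave vectors. The main new point is that a generic boundary cannot keep reflecting a wave within $\Sigma$. To prove it we use semiclassical measures, in the spirit of \cite{GL,LZ,BL}, a count of parameters like the one used for generic billiards \cite{PSt}, and boundary perturbations as in \cite{Henry}.

The paper is arranged as follows. Section \ref{sec:eig} describes the set $\Sigma$. Section \ref{sec:energy} contains the energy method for the high frequencies, and Section \ref{sec:rays} the analysis of the reflections. Section \ref{sec:bounded} deals with the bounded frequencies. The decay estimates are stated and proved in Section \ref{sec:decay}.

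\section{Eigenvalues in the Fourier space}\label{sec:eig}

Ignoring the boundary and taking the Fourier transform in \eqref{system}, we get
\begin{equation}\label{fourier}
\hat u_{tt}+A(\xi)\hat u+i\hat\theta\,\Gamma\xi=0,\qquad
\hat\theta_t+\kappa\hat\theta+i\Gamma\xi\cdot\hat u_t=0,\qquad \kappa=K\xi\cdot\xi .
\end{equation}
The energy of \eqref{fourier} has derivative $-\kappa|\hat\theta|^2$. Hence, for $\xi\ne0$, a nonzero solution proportional to $e^{i\sigma t}$, $\sigma\in\R$, has $\hat\theta=0$. It exists exactly when $\sigma\neq0$ and $\xi/\sigma$ belongs to
\[
\Sigma=\{\xi\in\R^d:\ E(\xi)\neq\{0\}\},\qquad
E(\xi)=\{e\in\R^d:\ A(\xi)e=e,\ \Gamma\xi\cdot e=0\}.
\]

\begin{remark}
Let $A(\xi)e=\alpha e$, $|e|=1$, and $g=\Gamma\xi\cdot e$. If we keep only the component of $\hat u$ along $e$, the characteristic equation of \eqref{fourier} is
\[
\tau\lambda^3+\lambda^2+\beta\alpha\lambda+\alpha=0,\qquad \tau=1/\kappa,\quad\beta=\tau(1+g^2/\alpha).
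\]
This is the cubic studied in \cite{PS}. Its complex roots are $\pm i\sqrt\alpha-g^2/(2\kappa)+O(|\xi|^{-1})$ as $|\xi|\to\infty$. The set $\Sigma$ corresponds to the conservative case $\tau=\beta$.
\end{remark}

The set $\Sigma$ is a compact subset of the slowness surface $\mathcal S=\{\det(A(\xi)-I)=0\}$. Since $\mathcal S$ is algebraic and bounded, it meets every line in finitely many points. Suppose that $\dim E(\xi)\le1$ for all $\xi$, which is automatic if $d=2$. For $\xi\in\Sigma$ and a unit vector $e\in E(\xi)$ we define the group velocity $v(\xi)=A(e)\xi$. It is continuous on $\Sigma$, and
\begin{equation}\label{group}
v(\xi)\cdot\eta=\C(e\otimes\xi):(e\otimes\eta)\quad\text{for }\eta\in\R^d,\qquad v(\xi)\cdot\xi=1 .
\end{equation}
All these sets and maps are semialgebraic. We use the standard properties of semialgebraic sets \cite{BCR}: each is a finite union of smooth cells, those of dimension zero are finite, and dimensions add along fibres.

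\begin{definition}\label{admissible}
For $d=2$, a material is \emph{admissible} if $\Sigma$ is finite. For $d=3$, it is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\dim E(\xi)\le1$ for all $\xi$, and $\dim\Sigma\le1$;
\item[(A2)] each line through the origin contains $v(\xi)$ for only finitely many $\xi\in\Sigma$;
\item[(A3)] only finitely many pairs $\xi\ne\eta$ in $\Sigma$ satisfy $v(\xi)\cdot\eta=v(\eta)\cdot\xi=1$.
\end{itemize}
\end{definition}

\begin{proposition}\label{materials}
The materials that are not admissible lie in a closed set of measure zero. If $d=2$ and $\Gamma$ is a multiple of the identity, the material is admissible if and only if $\C$ is not isotropic.
\end{proposition}

We need the following counting lemma, which will be used again in Section \ref{sec:rays}. A set of negative dimension is empty.

\begin{lemma}\label{count}
Let $\mathcal P$ be a finite-dimensional real vector space and $Z$ a semialgebraic set. Let $\mathcal P_z\subset\mathcal P$, $z\in Z$, be a semialgebraic family of subspaces of codimension $r$. Then $\dim\{z:\rho\in\mathcal P_z\}\le\dim Z-r$ for almost every $\rho\in\mathcal P$.
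\end{lemma}

\begin{proof}
The set $\{(z,\rho):\rho\in\mathcal P_z\}$ has dimension $\dim Z+\dim\mathcal P-r$. So the points $\rho$ whose fibre is nonempty and has dimension larger than $\dim Z-r$ form a set of dimension less than $\dim\mathcal P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{materials}]
The admissible materials form a semialgebraic set, so for the first claim it suffices to show that it has full measure.

Let $d=2$. The line $\R\xi$ meets $\Sigma$ exactly when $\Gamma\xi$ is an eigenvector of $A(\xi)$, and then in two points. So $\Sigma$ is finite if and only if the quartic $\det(A(\xi)\Gamma\xi,\Gamma\xi)$ does not vanish identically. If $\Gamma$ is scalar, this quartic is a nonzero multiple of the angular derivative of $A(\xi)\xi\cdot\xi$. It vanishes identically exactly when $\C_{1112}=\C_{2212}=0$ and $\C_{1111}=\C_{2222}=\C_{1122}+2\C_{1212}$, that is, when $\C$ is isotropic. This proves both claims for $d=2$.

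Let $d=3$. For a fixed unit vector $\xi$, the linear map $\C\mapsto A(\xi)$ is onto the symmetric matrices. Those with a multiple eigenvalue have codimension $2$, and those with a triple one have codimension $5$. Counting as in Lemma \ref{count}, for almost every $\C$ the eigenvalue $1$ of $A(\xi)$ is double on a finite set $\mathcal S''\subset\mathcal S$ and simple on $\mathcal S'=\mathcal S\setminus\mathcal S''$. Fix such a $\C$. Then $\mathcal S'$ is a smooth surface with normal $v(\xi)=A(e)\xi$, where $e$ is the unit eigenvector.

A point $\xi\in\mathcal S'$ belongs to $\Sigma$ when $\Gamma\xi\cdot e=0$, which is a nontrivial linear condition on $\Gamma$. So $\dim\Sigma\le1$ for almost every $\Gamma$. For almost every $\Gamma$ we also have $\dim E=1$ on $\mathcal S''$. This gives (A1).

An open piece of a surface with zero Gaussian curvature contains a segment, so $\mathcal S'$ has no such piece. Hence the parabolic points of $\mathcal S'$ form a set of dimension at most $1$. The same holds for $\{\eta\in\mathcal S':v(\eta)\cdot\xi=1\}$ with $\xi\in\mathcal S''$, because an open piece of this set would lie on a cone with vertex $\xi$. By Lemma \ref{count}, for almost every $\Gamma$ all these sets meet $\Sigma$ in finitely many points. Away from the parabolic points the Gauss map has discrete, hence finite, fibres. This gives (A2), and also (A3) for the pairs with a point in $\mathcal S''$.

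Let now $Z$ be the set of pairs $\xi\ne\eta$ in $\mathcal S'$ with $v(\xi)\cdot\eta=v(\eta)\cdot\xi=1$. Both $v(\xi)$ and $v(\eta)$ are then orthogonal to the line joining $\xi$ and $\eta$. Along a curve in $Z$ we have $v(\xi)\cdot\dot\xi=v(\eta)\cdot\dot\eta=0$, and these are two independent conditions on the variation of the line. The lines in $\R^3$ form a manifold of dimension $4$, and each contains finitely many pairs. Thus $\dim Z\le2$.

By Lemma \ref{count}, it remains to check that the conditions $\Gamma\xi\cdot e=0$ and $\Gamma\eta\cdot e'=0$ are independent on $Z$, where $e'$ is the eigenvector at $\eta$. If they are not, then either $\eta\parallel\xi$, or $\eta\parallel e$ and $e'\parallel\xi$. In the first case $v(\xi)\cdot\eta=1$ gives $\eta=\xi$. In the second case $v(\xi)=A(e)\xi=|\eta|^{-2}\xi$, so $|\xi|^2=\xi\cdot\eta=|\eta|^2$, and again $\eta=\xi$. Both cases are excluded in $Z$, and (A3) follows.
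\end{proof}

\section{Energy method in the high frequency region}\label{sec:energy}

In this section we only assume that $\dim E(\xi)\le1$ for all $\xi$. We fix a smooth compactly supported vector field $N$ which equals $n$ on $\partial\Omega$ and has unit length near $\partial\Omega$, and we put $\Pi(x)=I-N\otimes N$.

\begin{definition}
A function $a\in C^\infty(\R^d\times\R^d)$ is a \emph{test symbol} if $n(x)\cdot\nabla_\xi a(x,\xi)=0$ for all $x\in\partial\Omega$ and all $\xi$. A \emph{ray measure} of $\Omega$ is a probability measure $m$ on $\overline\Omega\times\Sigma$ such that
\begin{equation}\label{ray}
\int v(\xi)\cdot\nabla_xa(x,\xi)\,dm=0\qquad\text{for every test symbol }a .
\end{equation}
\end{definition}

\begin{proposition}\label{high}
Let $\Omega_k\to\Omega$, and let $\LL_k$ be the generator in $\Omega_k$. Assume that there are $\sigma_k\in\R$ and $U_k\in D(\LL_k)$ with
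\begin{equation}\label{quasi}
\|U_k\|_\HH=1,\qquad\|(i\sigma_k-\LL_k)U_k\|_\HH\to0 .
\end{equation}
If $|\sigma_k|\to\infty$, then $\Omega$ has a ray measure.
\end{proposition}

The proof rests on two lemmas. After complex conjugation we may assume that $\sigma_k>0$. We put $h=1/\sigma_k$, drop the index $k$ from the functions, and write $\|\cdot\|$ for $L^2$ norms and $\|\varphi\|_h=\|\varphi\|+\|h\nabla\varphi\|$. All constants are uniform in $k$. Condition \eqref{quasi} means that
\begin{align}
ih^{-1}u-w&=f_1\to0\quad\text{in }H^1_0,\label{r1}\\
ih^{-1}w+\A u+\Gamma\nabla\theta&=f_2\to0\quad\text{in }L^2,\label{r2}\\
ih^{-1}\theta-\dv(K\nabla\theta)+\D w&=f_3\to0\quad\text{in }L^2.\label{r3}
\end{align}
We extend $u$ and $w$ by zero to $\R^d$ and set
\begin{equation}\label{G}
G=h\nabla w=i\nabla u-h\nabla f_1 .
\end{equation}
A bounded sequence $z$ in $L^2(\R^d)$ is \emph{$h$-oscillating} if $\limsup_k\int_{h|\xi|>R}|\hat z|^2d\xi\to0$ as $R\to\infty$.

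\begin{lemma}\label{cross}
We have $\|\nabla\theta\|\to0$ and $\|h\D w\|\to0$. Moreover, $w$ and $G$ are $h$-oscillating.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{dissipation}. By \eqref{r2} and elliptic regularity, $\|h\nabla^2u\|_{L^2(\Omega_k)}\le C$. For $0<\delta<1$ let $\chi_\delta=\min\{1,\operatorname{dist}(x,\R^d\setminus\Omega_k)/(\delta h)\}$. By the trace inequality, the integral of $|\nabla u|^2$ over each surface parallel and close to $\partial\Omega_k$ is at most $C/h$. Therefore
\begin{equation}\label{layer}
\int(1-\chi_\delta)|\nabla u|^2dx\le C\delta,\qquad\|\chi_\delta\nabla u\|_h\le C/\delta .
\end{equation}
This shows that $\nabla u$, and hence $G$, is $h$-oscillating. So is $w$, since $\|w\|_h\le C$.

We now pass the dissipation from $\theta$ to $\D u$ by means of a cross term. Multiplying \eqref{r3} by $h\chi_\delta\D\bar u$, integrating by parts and using \eqref{G}, we get
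\[
\int\chi_\delta|\D u|^2dx\le C\big(\|\theta\|+\|\nabla\theta\|+h\|\nabla f_1\|+h\|f_3\|\big)\|\chi_\delta\D u\|_h\to0 .
\]
By \eqref{layer}, $\limsup\|\D u\|^2\le C\delta$ for every $\delta$. Hence $\|h\D w\|\to0$.
\end{proof}

Next, we define on $H^1(\R^d)$ the Hermitian form
\[
Q(z,\varphi)=\int_{\R^d}\big(h^2\C\nabla z:\nabla\bar\varphi-z\cdot\bar\varphi\big)\,dx .
\]

\begin{lemma}\label{form}
Uniformly in $\varphi\in H^1(\R^d)$,
\begin{align}
Q(w,\varphi)&=o(1)\|\varphi\|_h,\label{Q1}\\
Q(w,\varphi)&=o(h)\|\varphi\|_h\qquad\text{if }\varphi=0\text{ on }\partial\Omega_k.\label{Q2}
\end{align}
Moreover, $\|w\|^2\to1/2$.
\end{lemma}

\begin{proof}
By \eqref{r2}, $ih\A u-w=ih(f_2-\Gamma\nabla\theta)$ in $\Omega_k$. Green's formula and \eqref{G} give
\begin{equation}\label{green}
Q(w,\varphi)=ih\int_{\partial\Omega_k}A(n)\partial_nu\cdot\bar\varphi\,dS+o(h)\|\varphi\|_h,
\end{equation}
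which proves \eqref{Q2}. Let $N_k$ be smooth extensions of the normals to $\partial\Omega_k$, bounded in $C^1$. Rellich's identity reads
\[
\int_{\partial\Omega_k}A(n)\partial_nu\cdot\partial_n\bar u\,dS=-2\re\int_{\Omega_k}\A u\cdot(N_k\cdot\nabla)\bar u\,dx+O(\|\nabla u\|^2).
\]
By \eqref{r1} and \eqref{r2}, the right-hand side equals $-\int N_k\cdot\nabla|w|^2dx+O(1)$, which is bounded. So $\partial_nu$ is bounded in $L^2(\partial\Omega_k)$. Since $\|\varphi\|_{L^2(\partial\Omega_k)}\le Ch^{-1/2}\|\varphi\|_h$, \eqref{green} implies \eqref{Q1}.

Finally, $Q(w,w)\to0$ means that $\int\C\nabla u:\nabla\bar u\,dx-\|w\|^2\to0$. Since $\|U\|_\HH=1$ and $\|\theta\|\to0$, we get $\|w\|^2\to1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{high}]
We use semiclassical measures \cite{GMMP}. If $z$ is a bounded vector-valued sequence in $L^2(\R^d)$, then along a subsequence there is a nonnegative Hermitian matrix $\mu_z$ of measures such that
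\[
\int\big(b(x,hD)z\big)\otimes\bar z\,dx\to\int b\,d\mu_z,\qquad b\in C_c^\infty(\R^{2d}),\quad D=-i\nabla .
\]
If $z$ is $h$-oscillating and supported in a fixed ball, the mass of $\operatorname{tr}\mu_z$ is $\lim\|z\|^2$.

Taking $\varphi=b(x,hD)w$ in \eqref{Q1}, with $b$ matrix-valued, gives $(A(\xi)-I)\mu_w=0$. Lemma \ref{cross} gives $(\Gamma\xi)^T\mu_w=0$. Thus $\mu_w=\frac12\,e\otimes e\;m$, where $m$ is a probability measure on $\overline\Omega\times\Sigma$ and $e$ is a unit vector in $E(\xi)$. The measure of $z=(w,G)$ is obtained by replacing $e\otimes e$ with $p\otimes\bar p$, where $p=(e,ie\otimes\xi)$.

We first prove \eqref{ray} for
\begin{equation}\label{elementary}
a=\phi(x)e^{iX(x)\cdot\xi},\qquad\text{where $X$ is tangent to $\partial\Omega$, or $\phi=0$ on $\partial\Omega$.}
\end{equation}
Here the function $\phi$ and the vector field $X$ are real, smooth and compactly supported. We transport them by $\Psi_k$, without changing the notation. Then \eqref{elementary} holds with respect to $\partial\Omega_k$, and none of the limits below is affected. Let $\Phi^t$ be the flow of $X$. For $\psi\in C_c^\infty(\R^d)$ we have
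\begin{equation}\label{shift}
\int\psi\,(z\circ\Phi^{\pm h})\otimes\bar z\,dx\to\int\psi\,e^{\pm iX\cdot\xi}\,d\mu_z .
\end{equation}
Indeed, since $z$ is $h$-oscillating, we may replace the first $z$ by $\chi(hD)z$, where $\chi\in C_c^\infty$ equals $1$ on a large ball. The resulting operator has the symbol $\psi\chi\exp(i(\Phi^{\pm h}(x)-x)\cdot\xi/h)$, which converges in $C_c^\infty$.

Let $Tw=\phi\,w\circ\Phi^h$. The adjoint is $T^*w=\phi_h\,w\circ\Phi^{-h}$, with $\phi_h=\phi+O(h)$ in $C^1$. By \eqref{elementary}, both functions $\phi\,w\circ\Phi^{\pm h}$ vanish on $\partial\Omega_k$. We apply \eqref{Q2} to them and \eqref{Q1} to $(\phi_h-\phi)\,w\circ\Phi^{-h}$. This gives $Q(Tw,w)=o(h)$ and $Q(w,T^*w)=o(h)$. Subtracting, and using that $\C$ is constant, we obtain
\begin{equation}\label{commutator}
\langle\C[\nabla,T]w,G\rangle_{L^2}-\langle\C G,[\nabla,T^*]w\rangle_{L^2}\to0 .
\end{equation}
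Now
\[
[\partial_j,T]w=\partial_j\phi\;w\circ\Phi^h+\phi\,(G\circ\Phi^h)\,\partial_jX+O(h)\quad\text{in }L^2,
\]
and the same formula holds for $T^*$ with $-X$ in place of $X$. By \eqref{shift} and \eqref{group}, the two scalar products in \eqref{commutator} tend to $-\frac i2\int v\cdot\nabla_xa\,dm$ and $\frac i2\int v\cdot\nabla_xa\,dm$, respectively. So \eqref{ray} holds for the symbols \eqref{elementary}.

Finally, let $a$ be any test symbol, and let $\rho$ be a smooth defining function of $\Omega$. Then
\[
a(x,\xi)=a(x,\Pi(x)\xi)+\rho(x)b(x,\xi)
\]
with $b$ smooth. On the right-hand side we may cut off $a$ and $b$ outside a large compact set. By Fourier inversion in their second variable, the two terms are then superpositions of symbols \eqref{elementary}, with $X=\Pi(x)y$ and $X=y$ near $\overline\Omega$, respectively, where $y\in\R^d$. This proves \eqref{ray}.
\end{proof}

\section{Reflection of the undamped waves}\label{sec:rays}

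The purpose of this section is to prove the following result.

\begin{proposition}\label{norays}
For an admissible material, the domains that have no ray measure form an open and dense set.
\end{proposition}

We begin with some properties of a ray measure $m$. Let $\K$ be its support. For $(x,\xi)\in\K$, let $I(x,\xi)$ be the largest closed segment through $x$ which is parallel to $v(\xi)$ and satisfies $I(x,\xi)\times\{\xi\}\subset\K$. It may be a single point. If $y\in\partial\Omega$, a \emph{partner} of $(y,\xi)$ is a point $(y,\eta)\in\K$ with $0\ne\eta-\xi\parallel n(y)$.

We repeatedly use the following fact. If $f=(f_1,\dots,f_r)$ is smooth and $\chi\in C_c^\infty(\R)$ equals $1$ near $0$, then
\begin{equation}\label{localize}
\nabla\big(f_j\,\chi(|f|/\eps)\big)\to\mathbf 1_{\{f=0\}}\nabla f_j\qquad\text{pointwise and locally boundedly as }\eps\to0 .
\end{equation}

\begin{lemma}\label{basic}
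Let $m$ be a ray measure and $(x,\xi)\in\K$.
\begin{enumerate}[(a)]
\item We have $v\cdot n=0$ at $m$-almost every point of $\partial\Omega\times\Sigma$.
\item We have $m(\{y\}\times\Sigma)=0$ for every $y\in\partial\Omega$.
\item Assume that the frequencies of $\K$ near $\xi$ lie in $M$, where $M$ is a smooth arc or $M=\{\xi\}$. Then every endpoint $y$ of $I(x,\xi)$ lies on $\partial\Omega$. Moreover, either $(y,\xi)$ has a partner, or $M$ is an arc tangent to $n(y)$ at $\xi$.
\item If $x\in\partial\Omega$ and $v(\xi)\cdot n(x)\neq0$, then $I(x,\xi)$ is not a single point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we insert $\rho\,\chi(\rho/\eps)\,b(x,\xi)$ in \eqref{ray}, where $\rho$ is a defining function and $b$ is arbitrary, and we use \eqref{localize}.

For (b), we insert $\chi(|x-y|/\eps)\,(x-y)\cdot\Pi(x)\xi$. We find that the integral of $v(\xi)\cdot\Pi(y)\xi$ over $\{y\}\times\Sigma$ vanishes. By (a) and \eqref{group}, the integrand equals $1$ almost everywhere.

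For (c), suppose that \eqref{ray} holds for all smooth $a$ supported near $(y,\xi)$. Then $m$, and hence $\K$, is locally invariant under $(x',\xi')\mapsto(x'+tv(\xi'),\xi')$, so $y$ is not an endpoint. This applies when $y\in\Omega$. Let now $y\in\partial\Omega$, and assume that neither alternative holds. The map $\pi(x',\xi')=(x',\Pi(x')\xi')$ is then an embedding of a neighbourhood of $(y,\xi)$ in $\R^d\times M$. Any $a$ supported close to $(y,\xi)$ agrees on this neighbourhood with a test symbol $b\circ\pi$, where $b$ is supported close to $\pi(y,\xi)$. Since there is no partner and $\K$ is compact, $b\circ\pi$ vanishes near the rest of $\K$. So $\nabla_xa=\nabla_x(b\circ\pi)$ on $\K$, and \eqref{ray} holds for $a$. Again $y$ is not an endpoint.

For (d), part (a) shows that $(x,\xi)$ is a limit of points $(x_j,\xi_j)\in\K$ with $x_j\in\Omega$. The segment issued from $x_j$ in the inward direction $\pm v(\xi_j)$ stays in $\Omega$ for a length independent of $j$. By the interior invariance it is contained in $I(x_j,\xi_j)$. We conclude by letting $j\to\infty$.
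\end{proof}

A \emph{chain} is a finite or infinite sequence $x_1,\xi_1,x_2,\xi_2,\dots$ with $x_j\in\partial\Omega$, $\xi_j\in\Sigma$ and
\begin{equation}\label{chain}
0\ne x_{j+1}-x_j\parallel v(\xi_j),\qquad0\ne\xi_j-\xi_{j-1}\parallel n(x_j),
\end{equation}
whenever the terms are defined.

\begin{lemma}\label{finite}
Let $\Xi\subset\Sigma$ be finite. Let $B$ be the set of boundary points where the normal is parallel to the difference of two distinct points of $\Xi$, and assume that $B$ is finite. If $\Omega$ has a ray measure supported in $\overline\Omega\times\Xi$, then there is an infinite chain.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(c) with $M=\{\xi\}$, the endpoints of all the segments $I(x,\xi)$ have partners, so they lie in $B$. Hence $\K$ is a finite union of sets $I(x,\xi)\times\{\xi\}$. None of them is a single point, for it would be an isolated point of $\K$, contrary to Lemma \ref{basic}(b). We go from one endpoint of a segment to the other, pass to a partner, follow the segment of the partner to a different endpoint, and repeat.
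\end{proof}

Let now $d=3$ and let the material be admissible. A point of $\Sigma$ is \emph{regular} if $\Sigma$ is a smooth arc near it. The other points, finite in number, are \emph{singular}. Let $\xi$ be regular and $\nu$ a unit vector.
\begin{itemize}
\item The pair $(\xi,\nu)$ is \emph{reflecting} if the line $\xi+\R\nu$ is tangent to $\Sigma$ at $\xi$ or contains a second point of $\Sigma$. For a fixed $\xi$, these vectors $\nu$ form a set of dimension at most $1$.
\item A reflecting pair is \emph{critical} if the line is tangent at $\xi$, or if it contains a point $\eta\in\Sigma$, possibly $\xi$ itself, which is singular or satisfies $v(\eta)\cdot\nu=0$.
\end{itemize}

The set $\mathcal N$ of critical pairs has dimension at most $1$. This is clear for tangent lines and for secants through a singular point. For the remaining secants it suffices to show that $\{(\eta,\eta')\in\Sigma^2:v(\eta)\cdot\eta'=1\}$ has dimension at most $1$. Otherwise this set contains a product of two arcs. By (A2), the first arc has two points with independent velocities. Then the second arc lies on a line, which is impossible.

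We split $\mathcal N$ into finitely many points and smooth arcs. At each $(\xi,\nu)\in\mathcal N$ we choose semialgebraically a unit vector $\zeta(\xi,\nu)$ orthogonal to $\nu$. On the arcs we require it to be orthogonal also to the derivative of $\nu$ along the arc.

\begin{lemma}\label{generic}
Let $d=3$, and let $\mathcal P$ be the space of polynomials of degree at most $l$, where $l\ge7$. For almost every $\rho\in\mathcal P$, every domain $\Omega$ such that $\rho=0$ and $\nabla\rho\ne0$ on $\partial\Omega$ has the following properties.
\begin{enumerate}[(a)]
\item Each direction is normal to $\partial\Omega$ at only finitely many points.
\item There is no infinite chain.
\item There are only finitely many chains $x_1,\xi_1,x_2$ with $(\xi_1,n(x_1))$ reflecting and $(\xi_1,n(x_2))$ critical.
\item There are only finitely many chains $x_1,\xi_1,x_2,\xi_2,x_3$ with $(\xi_1,n(x_1))$ and $(\xi_2,n(x_3))$ reflecting.
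\item The set $Y=\{(x,\xi):x\in\partial\Omega,\ (\xi,n(x))\in\mathcal N\}$ has dimension at most $1$, and only finitely many of its points satisfy
\begin{equation}\label{hessian}
\nabla^2\rho(x)\,v(\xi)\cdot\zeta(\xi,n(x))=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of such a domain is a union of components of $\{\rho=0\}$, so it is semialgebraic. The relations $\rho(x)=0$ and $\nabla\rho(x)\in\R\nu$ are three linear conditions on $\rho$. At $p\le4$ distinct points these $3p$ conditions are independent, by Hermite interpolation. In each case we count the parameters and apply Lemma \ref{count}.

For (a), an infinite fibre of the Gauss map contains an arc, along which the tangent plane is constant. A plane together with four of its points depends on $11$ parameters, and there are $12$ conditions.

For chains, consider a finite sequence that begins and ends with a point and satisfies the first relation in \eqref{chain}. If it contains $p$ distinct points, it depends on at most $2p+1$ parameters. Indeed, the first point gives three. Each new point gives at most two, because $\dim\Sigma\le1$. By (A2), the points determine the frequencies up to finitely many choices. There are only countably many lengths and patterns of coincidences, so they can be treated separately.

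For (b), suppose first that $x_2,x_3,\dots$ take at least four values. Choose a piece $x_2,\dots,x_L$ with exactly four. Together with $\xi_1$ and $\xi_L$, it determines the normal directions at the four points. This gives $9+2$ parameters and $12$ conditions. Otherwise, some tail of the chain visits $p\in\{2,3\}$ points, each infinitely often. A long piece of this tail determines all the $p$ normal directions, and $2p+1<3p$.

For (c), the critical pair gives one parameter, the normal at $x_1$ one, the point $x_1$ three and the point $x_2$ one. So there are six parameters and six conditions.

For (d), the normal direction at $x_2$ is determined by the frequencies. If $x_3\ne x_1$, there are $7+2$ parameters and nine conditions. If $x_3=x_1$, there are $5+1$ parameters and six conditions.

For (e), the set $\R^3\times\mathcal N$ has dimension at most $4$, and there are three conditions. Equation \eqref{hessian} is a fourth one, independent of them.
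\end{proof}

\begin{proof}[Proof of Proposition \ref{norays}]
Let $\Omega_k=\Psi_k(\Omega)\to\Omega$. If $a$ is a test symbol for $\Omega$, the formula $a_k(\Psi_k(x),\xi)=a(x,D\Psi_k(x)^T\xi)$ defines test symbols for $\Omega_k$ that converge smoothly to $a$. So a weak limit of ray measures of the $\Omega_k$ is a ray measure of $\Omega$. This proves openness.

For density, we approximate a defining function of a given domain by polynomials on a large ball, with any prescribed number of derivatives. So it suffices to consider domains bounded by components of $\{\rho=0\}$, where the polynomial $\rho$ lies outside a null set.

If $d=2$, we take $\Xi=\Sigma$ in Lemma \ref{finite}. By Lemma \ref{count}, the set $B$ is finite (two parameters and two conditions). Also, no two of its points are joined by a segment parallel to some $v(\xi)$ (three parameters and four conditions). Hence there is no infinite chain, and no ray measure.

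Let $d=3$, let $\Omega$ be as in Lemma \ref{generic}, and suppose that $m$ is a ray measure.

\emph{Step 1: there is a finite set $\Xi$ with $\K\subset Y\cup(\overline\Omega\times\Xi)$.} Let $(x,\xi)\in\K$ with $\xi$ regular. By Lemma \ref{basic}(c), the pair $(\xi,n(y))$ is reflecting at each endpoint $y$ of $I(x,\xi)$. If $I(x,\xi)$ is a single point, then $v(\xi)\cdot n(x)=0$ by Lemma \ref{basic}(d), so $(x,\xi)\in Y$.

Otherwise let $x_1\ne x_2$ be the endpoints. If $(\xi,n(x_2))$ is critical, we have one of the chains in Lemma \ref{generic}(c). If not, $(x_2,\xi)$ has a partner $(x_2,\xi_2)$, where $\xi_2$ is regular and $v(\xi_2)\cdot n(x_2)\ne0$. Then $I(x_2,\xi_2)$ has an endpoint $x_3\ne x_2$, and we have one of the chains in Lemma \ref{generic}(d). We let $\Xi$ consist of the singular points and the frequencies of these finitely many chains.

\emph{Step 2: if $\gamma\subset\partial\Omega$ is a smooth embedded curve, then $v(\xi)$ is tangent to $\gamma$ at $x$ for $m$-almost every $(x,\xi)\in\gamma\times\Sigma$.} Locally, $\gamma=\{f_1=f_2=0\}$ with independent gradients. Let $\pi(x,\xi)=(x,\Pi(x)\xi)$. We insert $(b\circ\pi)f_j\chi(|f|/\eps)$ in \eqref{ray} and use \eqref{localize} to get
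\[
\int_{\gamma\times\Sigma}(b\circ\pi)\,v\cdot\nabla f_j\,dm=0
\]
for every smooth $b$ supported over the region where $f$ defines $\gamma$. The claim follows if $\pi$ is injective on $\partial\Omega\times\Sigma$ outside an $m$-null set.

By Lemma \ref{basic}(a), we may restrict to the points where $v\cdot n=0$. If two distinct such points $(x,\xi)$ and $(x,\eta)$ have the same image, then $\eta-\xi\parallel n(x)$ and $v(\xi)\cdot\eta=v(\eta)\cdot\xi=1$. By (A3) and Lemma \ref{generic}(a), this happens for only finitely many $x$. These points carry no mass, by Lemma \ref{basic}(b).

\emph{Step 3: $m(Y)=0$.} Up to a finite set, $Y$ is a finite union of smooth arcs $(x(s),\xi(s))$. We may assume that on each arc $x(s)$ is constant or an embedding, and that $(\xi(s),n(x(s)))$ stays in one of the pieces of $\mathcal N$. Finite sets and arcs with constant $x$ are null, by Lemma \ref{basic}(b).

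On the other arcs, $\zeta$ is orthogonal to $n(x(s))$ and to its derivative, so $\nabla^2\rho\,x'(s)\cdot\zeta=0$. By Step 2, $x'(s)\parallel v(\xi(s))$ at $m$-almost every point of the arc. Thus \eqref{hessian} holds almost everywhere on the arc. By Lemma \ref{generic}(e) it holds only on a finite set, so the arc is null.

Steps 1 and 3 show that $m$ is supported in $\overline\Omega\times\Xi$. By Lemmas \ref{generic}(a) and \ref{finite} there is an infinite chain. This contradicts Lemma \ref{generic}(b).
\end{proof}

\section{The bounded frequency region}\label{sec:bounded}

Here we exclude the imaginary eigenvalues of $\LL$. The material need not be admissible.

\begin{proposition}\label{dense}
For every material, the domains that satisfy \eqref{Daf} are dense.
\end{proposition}

We first prove a lemma in a half-space $H=\{x\cdot\nu<0\}$, where $|\nu|=1$.

\begin{lemma}\label{half}
Let $a\in\R^d\setminus\{0\}$, and let $\phi\in C_c^\infty(\partial H)$ be even and not identically zero. There is no $y$ with $\nabla y\in L^2(H)$ such that $\A y=0$ and $\D y=0$ in $H$, and $y=\phi a$ on $\partial H$.
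\end{lemma}

\begin{proof}
Suppose that $y$ exists, and extend it by $y(-x)=y(x)$. The two traces on $\partial H$ agree, so $\nabla y\in L^2(\R^d)$ and $\D y=0$ in $\R^d$. Moreover, $(x\cdot\nu)\A y=0$. Hence, writing $\xi=\xi'+s\nu$ with $\xi'\perp\nu$, the vector $A(\xi)\hat y(\xi)$ does not depend on $s$. The boundary condition determines it: for almost every $\xi$,
\[
A(\xi)\hat y(\xi)=2\pi\hat\phi(\xi')\,b(\xi'),\qquad b(\xi')=\Big(\int_\R A(\xi'+s\nu)^{-1}ds\Big)^{-1}a .
\]
For $\xi'\neq0$ the vector $b(\xi')$ is real, nonzero, continuous and even. Since $\hat\phi\ne0$ almost everywhere, $\D y=0$ gives
\[
\Gamma\xi\cdot A(\xi)^{-1}b(\xi')=0 .
\]
By continuity and homogeneity, this holds for every $\xi'\ne0$ and every nonzero $\xi$ in the plane spanned by $\xi'$ and $\nu$. Since $A(\xi)^{-1}$ is positive definite, the vector $\Gamma^{-1}b(\xi')$ cannot belong to that plane.

For $d=2$ this is absurd. For $d=3$ it means that $\det(\Gamma^{-1}b(\xi'),\xi',\nu)$ never vanishes on the circle $|\xi'|=1$. But this function is continuous and odd, a contradiction.
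\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
We parametrize the domains close to a given $\Omega_0$ as $(\mathrm{id}+\Psi)(\Omega_0)$, with $\Psi$ in an arbitrarily small open neighbourhood of zero in the Fr\'echet space $C^\infty(\overline{\Omega_0};\R^d)$. For each $j$, consider the parameters for which the $j$-th eigenvalue $\Lambda$ of $\A$ has an eigenfunction with $\D u=0$. They form a closed set. By Baire's theorem, it suffices to show that this set has empty interior.

Suppose the contrary. Let $F$ be the eigenspace of $\Lambda$, and let $F_0=F\cap\ker\D$. The dimension of $F$ is upper semicontinuous, so it is constant on a smaller open set. Shrinking the set again, we may also assume that $\dim F_0\ge1$ is constant. Let $\Omega$ be a domain in this set, and fix a real $u\in F_0\setminus\{0\}$. We have $\partial_nu\not\equiv0$, since otherwise the extension of $u$ by zero would satisfy $(A(\xi)-\Lambda)\hat u=0$ and would vanish. Choose $x_0\in\partial\Omega$ with $a=\partial_nu(x_0)\ne0$.

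Given a smooth real function $V$, consider the domains $(\mathrm{id}+tVN)(\Omega)$ for small $t$. The multiplicity is constant, so $\Lambda$ and the pull-back of $F$ depend smoothly on $t$ \cite{Henry,Kato}. So does the pull-back of $F_0$, being the kernel of a smooth family of linear maps of constant rank. Hence $u$ continues to a smooth family of eigenfunctions in $\ker\D$. Its derivative at $t=0$, for fixed $x$, is a function $u'\in H^1(\Omega)$ with
\[
(\A-\Lambda)u'=\Lambda'u,\qquad\D u'=0,\qquad u'=-V\partial_nu\ \text{ on }\partial\Omega .
\]
Let $y_V$ solve $\A y_V=0$ with $y_V=V\partial_nu$ on $\partial\Omega$. Then $r=u'+y_V\in H^1_0$ satisfies $(\A-\Lambda)r=\Lambda'u-\Lambda y_V$. The component of $r$ orthogonal to $F$ is therefore bounded in $H^1$ by $C\|y_V\|$. Since $\D r=\D y_V$, we obtain
\begin{equation}\label{compact}
\operatorname{dist}_{L^2}(\D y_V,\D F)\le C\|y_V\|,
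\end{equation}
with $C$ independent of $V$.

Take now $V_\eps=\eps^{1-d/2}\phi((x-x_0)/\eps)$, where $\phi\in C_c^\infty(\R^d)$ is even and $\phi(0)=1$. The functions $V_\eps(N\cdot\nabla)u$ tend weakly to zero in $H^1(\Omega)$. Hence $y_{V_\eps}\to0$ weakly in $H^1$ and strongly in $L^2$. As $\D F$ has finite dimension, \eqref{compact} gives $\|\D y_{V_\eps}\|\to0$.

The rescaled functions $\eps^{d/2-1}y_{V_\eps}(x_0+\eps x)$ have gradients bounded in $L^2$ and bounded boundary values. Their domains converge smoothly on compact sets to the half-space $H$ with $\nu=n(x_0)$. A local weak limit $y$ satisfies $\nabla y\in L^2(H)$, $\A y=0$, $\D y=0$, and $y=\phi a$ on $\partial H$. This contradicts Lemma \ref{half}.
\end{proof}

\section{Decay estimates}\label{sec:decay}

We can now put the two frequency regions together.

\begin{theorem}[Generic domains]\label{main}
Let $d=2$ or $d=3$, let the material be admissible, and let $K$ be any conductivity matrix. Then there is an open and dense set of smooth bounded domains $\Omega\subset\R^d$ for which the solutions of \eqref{system} satisfy the exponential decay estimate \eqref{decay}.

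In particular, this holds for all materials outside a closed set of measure zero. If $d=2$ and $\Gamma$ is a multiple of the identity, it holds for every $\C$ that is not isotropic.
\end{theorem}

\begin{theorem}[A given domain]\label{given}
Assume that $\dim E(\xi)\le1$ for all $\xi$ and that $\Omega$ has no ray measure. Then the eigenvectors of $\LL$ with imaginary eigenvalues span a finite-dimensional space $\HH_0$, and \eqref{decay} holds for all $U_0$ orthogonal to $\HH_0$. If \eqref{Daf} holds, then $\HH_0=\{0\}$.
\end{theorem}

\begin{remark}
For an admissible plane material, $\Sigma$ has at most eight points. If $\Omega$ is strictly convex, the set $B$ of Lemma \ref{finite} is finite. Theorem \ref{given} then applies as soon as no two points of $B$ are joined by a segment parallel to one of the vectors $v(\xi)$, $\xi\in\Sigma$. This is a finite check.
\end{remark}

In both proofs we use the Gearhart--Pr\"uss theorem \cite{Pruss}: a contraction semigroup on a Hilbert space is exponentially stable if and only if the resolvent of its generator exists and is bounded on $i\R$. Since $\LL$ has compact resolvent, this amounts to
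\begin{equation}\label{resolvent}
\|U\|_\HH\le C\|(i\sigma-\LL)U\|_\HH,\qquad\sigma\in\R,\quad U\in D(\LL).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{norays} and \ref{dense}, the domains that have no ray measure and satisfy \eqref{Daf} are dense. Let $\Omega$ be one of them. It suffices to prove \eqref{resolvent} for all domains close to $\Omega$. If this fails, there are $\Omega_k\to\Omega$, $\sigma_k$ and $U_k$ satisfying \eqref{quasi}.

By Proposition \ref{high}, the sequence $\sigma_k$ is bounded, and we may assume that $\sigma_k\to\sigma$. By elliptic regularity, $U_k\circ\Psi_k$ is bounded in $H^2\times H^1\times H^2$. A subsequence converges in $\HH$ to some $U=(u,w,\theta)\ne0$ with $\LL U=i\sigma U$. By \eqref{dissipation}, $\theta=0$, and therefore
\begin{equation}\label{imaginary}
w=i\sigma u,\qquad\A u=\sigma^2u,\qquad\D w=0 .
\end{equation}
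Thus $u\ne0$, and $\sigma\ne0$ because $\A$ is injective. Hence $\D u=0$, which contradicts \eqref{Daf}. The last two assertions follow from Proposition \ref{materials}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{given}]
By Proposition \ref{high} with $\Omega_k=\Omega$, the estimate \eqref{resolvent} holds for large $|\sigma|$. So $\LL$ has finitely many imaginary eigenvalues, and $\dim\HH_0<\infty$. Since the semigroup is contractive, the corresponding eigenvectors are also eigenvectors of $\LL^*$, so $\HH_0^\perp$ is invariant. On $\HH_0^\perp$ the resolvent exists on all of $i\R$ and is bounded, which gives \eqref{decay}. The last claim follows from \eqref{imaginary}.
\end{proof}

\begin{remark}
Some domains must be excluded in Theorem \ref{main}. Let $\xi\in\Sigma$ be such that $1$ is a simple eigenvalue of $A(\xi)$, and put $s=x\cdot\xi$. Assume that $\Omega$ contains an open cylinder parallel to $v(\xi)$ whose ends lie on flat parts $\{s=0\}$ and $\{s=1\}$ of $\partial\Omega$. Take a smooth real $\phi\ne0$ with $v(\xi)\cdot\nabla\phi=0$ which vanishes near the lateral surface of the cylinder. Then the equation $(A(\xi)-I)\psi=\sum_j\partial_j\phi\,\partial_{\xi_j}A(\xi)e$ has a solution $\psi\perp e$. With $h=(2\pi k)^{-1}$ and $R=A(\xi)^{-1/2}$, let
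\[
w=\phi\,e\sin\frac sh+h\Big(I\cos\frac sh-(1-s)\cos\frac{sR}h-s\cos\frac{(1-s)R}h\Big)\psi
\]
in the cylinder, and $w=0$ elsewhere. Then $w\in H^2\cap H^1_0$, $h^2\A w-w=O(h^2)$ and $\D w=O(1)$. Define $u$ and $\theta\in H^1_0$ by \eqref{r1} and \eqref{r3} with $f_1=f_3=0$. Testing \eqref{r3} with $\theta$ gives $\|\theta\|=O(h)$ and $\|\nabla\theta\|=O(h^{1/2})$. So $f_2\to0$ in \eqref{r2}, and \eqref{resolvent} fails.
\end{remark}

\begin{remark}
In three dimensions, a material with a symmetry axis of order at least three, such as a cubic crystal, has $\dim E=2$ at some points of that axis. It is not admissible, and our theorems make no claim about it. Also, since the proof argues by contradiction, it gives no explicit value for the rate $c$ in \eqref{decay}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCF} P.~M. Bies, T. Cie\'slak, M. Fuest, J. Lankeit, B. Muha and S. Trifunovi\'c, Existence, uniqueness, and long-time asymptotic behavior of regular solutions in multidimensional thermoelasticity, arXiv:2507.20794.

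\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BL} N. Burq and G. Lebeau, Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 817--870.

\bibitem{Daf} C.~M. Dafermos, On the existence and the asymptotic stability of solutions to the equations of linear thermoelasticity, \emph{Arch. Ration. Mech. Anal.} 29 (1968), 241--271.

\bibitem{GL} P. G\'erard and \'E. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, \emph{Duke Math. J.} 71 (1993), 559--607.

\bibitem{GMMP} P. G\'erard, P.~A. Markowich, N.~J. Mauser and F. Poupaud, Homogenization limits and Wigner transforms, \emph{Comm. Pure Appl. Math.} 50 (1997), 323--379.

\bibitem{Henry} D. Henry, \emph{Perturbation of the Boundary in Boundary-Value Problems of Partial Differential Equations}, Cambridge University Press, 2005.

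\bibitem{HPL} D.~B. Henry, A. Perissinitto and O. Lopes, On the essential spectrum of a semigroup of thermoelasticity, \emph{Nonlinear Anal.} 21 (1993), 65--75.

\bibitem{IHK} K. Ide, K. Haramoto and S. Kawashima, Decay property of regularity-loss type for dissipative Timoshenko system, \emph{Math. Models Methods Appl. Sci.} 18 (2008), 647--667.

\bibitem{Irm} T. Irmscher, Global existence in nonlinear hyperbolic thermoelasticity with radial symmetry, \emph{Quart. Appl. Math.} 69 (2011), 39--55.

\bibitem{JMR} S. Jiang, J.~E. Mu\~noz Rivera and R. Racke, Asymptotic stability and global existence in thermoelasticity with symmetry, \emph{Quart. Appl. Math.} 56 (1998), 259--275.

\bibitem{JR} S. Jiang and R. Racke, \emph{Evolution Equations in Thermoelasticity}, Chapman \& Hall/CRC, 2000.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kim} J.~U. Kim, On the energy decay of a linear thermoelastic bar and plate, \emph{SIAM J. Math. Anal.} 23 (1992), 889--899.

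\bibitem{Koch} H. Koch, Slow decay in linear thermoelasticity, \emph{Quart. Appl. Math.} 58 (2000), 601--612.

\bibitem{LZ} G. Lebeau and E. Zuazua, Decay rates for the three-dimensional linear system of thermoelasticity, \emph{Arch. Ration. Mech. Anal.} 148 (1999), 179--231.

\bibitem{LZh} Z. Liu and S. Zheng, Exponential stability of the semigroup associated with a thermoelastic system, \emph{Quart. Appl. Math.} 51 (1993), 535--545.

\bibitem{PS} M. Pellicer and B. Said-Houari, Wellposedness and decay rates for the Cauchy problem of the Moore--Gibson--Thompson equation arising in high intensity ultrasound, \emph{Appl. Math. Optim.} 80 (2019), 447--478; arXiv:1603.04270.

\bibitem{PSt} V. Petkov and L. Stoyanov, \emph{Geometry of Reflecting Rays and Inverse Spectral Problems}, Wiley, 1992.

\bibitem{Pruss} J. Pr\"uss, On the spectrum of $C_0$-semigroups, \emph{Trans. Amer. Math. Soc.} 284 (1984), 847--857.

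\bibitem{RW} M. Reissig and J. Wirth, Anisotropic thermo-elasticity in 2D, Part I, \emph{Asymptot. Anal.} 57 (2008), 1--27.

\bibitem{Wirth} J. Wirth, Thermo-elasticity for anisotropic media in higher dimensions, in \emph{Progress in Partial Differential Equations}, Springer Proc. Math. Stat. 44, Springer, 2013.

\bibitem{XZ} Y. Xu and Y. Zhou, The global solutions to nonlinear thermoelastic systems under a null condition, arXiv:2611.27629.

\end{thebibliography}

\end{document}
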